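\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{parskip,float}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newenvironment{restated}[1]
  {\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\NC}{\mathsf{NC}}
\newcommand{\RNC}{\mathsf{RNC}}
\newcommand{\cP}{\mathcal P}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Scan}{\textsc{Scan}}
\newcommand{\Thin}{\textsc{Thin}}
\newcommand{\BatchSplit}{\textsc{BatchSplit}}
\newcommand{\MinimalDegrees}{\textsc{MinimalDegrees}}

\newcommand{\StmtBatch}{There is an absolute constant $\alpha>0$ with the
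following property. Given a crossing supermodular function $p$ and a feasible
degree specification of total $N\geq 1$, an algorithm finds an admissible set
of at least $\alpha N$ arcs. It uses $O(1)$ batches of subpartition queries.}
\newcommand{\StmtDegrees}{Given a crossing supermodular function $p$ and a
positive integer $K$ in unary with $p\leq K$, an algorithm finds a feasible
degree specification of total at most $\min\{\opt(p),nK\}$. It uses $O(1)$
batches of subpartition queries.}
\newcommand{\StmtOracle}{Given an undirected multigraph $H$ on a vertex set
$U$, possibly with loops, integer weights $w$ on $U$, and an integer
$\kappa\geq 0$, all in unary, the maximum of
$\sum_{X\in\cP}\bigl(\kappa+i_H(X)-w(X)\bigr)$ over the subpartitions $\cP$ of
$U$ can be computed in $\NC$.}

\title{Directed Edge-Connectivity Augmentation and Splitting-Off in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

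\begin{document}
\maketitle

\begin{abstract}
The directed edge-connectivity augmentation problem asks for the fewest new
arcs that make a digraph $k$-arc-connected. Frank solved it in polynomial time
using Mader's splitting-off theorem. We show that the problem is in $\NC$: a
deterministic algorithm finds an optimal augmentation in polylogarithmic time
with polynomially many processors, even when $k$ is part of the input in unary.
To our knowledge, no such algorithm was known for general $k$, even with
randomization.

We also give an $\NC$ algorithm for the complete splitting-off in Mader's
directed theorem. Both results follow from a procedure that splits off a
constant fraction of the remaining pairs at once, and which applies to every
crossing supermodular function.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Consider a directed multigraph $D=(V,A)$ with $n\geq 2$ vertices and $m$ arcs,
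and an integer $k\geq 1$. Call a vertex set $X$ \emph{proper} if
$\varnothing\neq X\neq V$, and let $\delta_D(X)$ and $\varrho_D(X)$ count the
arcs leaving and entering $X$. The digraph is \emph{$k$-arc-connected} if
$\delta_D(X)\geq k$ for every proper $X$. Let $\gamma(D,k)$ be the least number
of new arcs, with parallel arcs allowed, whose addition makes $D$
$k$-arc-connected. Frank~\cite{Fra92} proved that
\begin{equation}
  \gamma(D,k)=\max_{\cP}\max\Bigl\{\sum_{X\in\cP}\bigl(k-\delta_D(X)\bigr),\
  \sum_{X\in\cP}\bigl(k-\varrho_D(X)\bigr)\Bigr\},
\end{equation}
where $\cP$ ranges over the families of pairwise disjoint proper sets.

The proof of this formula rests on \emph{splitting-off}. To split off two arcs
$us$ and $sv$ at a vertex $s$ is to replace them by the single arc $uv$.
Suppose $s$ has equal indegree and outdegree, and any two other vertices are
joined by $k$ arc-disjoint paths in each direction. Mader~\cite{Mad82} showed
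that all arcs at $s$ can then be split off in pairs so that the remaining
digraph is $k$-arc-connected. Frank attaches a new vertex $s$ to $D$ with as few
arcs as possible and applies this theorem. The same method covers any crossing
supermodular function by arcs; see~\cite{FJ95,Fra11}. We study whether these
constructions can be carried out in polylogarithmic parallel time.

Their sequential complexity has received much attention. Eswaran and
Tarjan~\cite{ET76} solve the case $k=1$ in linear time. For general $k$, Frank's
algorithm was accelerated by Gabow~\cite{Gab94} and by Arkhipov and
Kolmogorov~\cite{AK26}. Testing whether $\gamma(D,k)=0$ is a directed minimum cut
problem, which can now be solved in almost-linear time~\cite{FLSW26}. The
undirected problem was solved by Watanabe and Nakamura~\cite{WN87} and has a
near-linear time algorithm~\cite{CLP22}.

Less is known in parallel. Soroker~\cite{Sor88} gave an $\NC$ algorithm for
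directed augmentation with $k=1$. Bencz\'ur~\cite{Ben94} placed the
\emph{undirected} problem in $\RNC$ for every $k$. His algorithm works with the
structure of small undirected cuts, of which there are only polynomially many.
A digraph can have exponentially many minimum cuts. We are not aware of an $\NC$
or $\RNC$ algorithm for directed augmentation or directed splitting-off with
general $k$.

There are two obstacles. First, the problem contains bipartite matching
(Proposition~\ref{prop:hardness}). This ceased to be an obstacle when
Chatterjee, Ghosh, Gurjar, Raj, and Thierauf~\cite{CGGRT26} placed bipartite
matching and linear matroid intersection in $\NC$. Second, the proof of Mader's
theorem handles one pair at a time. Each split can make further cuts tight, so
pairs that are safe individually need not be safe together. Our contribution is
to remove this second obstacle.

\subsection{Main results}

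Our main result is a deterministic parallel algorithm for directed
augmentation. Throughout the paper, parallel arcs are listed individually and
$k$ is given in unary.

\begin{theorem}[Augmentation in $\NC$]
\label{thm:main}
Given a directed multigraph $D$ and an integer $k\geq 1$, a deterministic
algorithm returns $\gamma(D,k)$ new arcs whose addition makes $D$
$k$-arc-connected. It runs in $\log^{O(1)}(n+m+k)$ time with $(n+m+k)^{O(1)}$
processors.
\end{theorem}

\begin{theorem}[Splitting-off in $\NC$]
\label{thm:splitting}
Let $G$ be a directed multigraph on $V\cup\{s\}$, where $|V|\geq 2$ and $s$ has
no loops and has equal indegree and outdegree. Suppose $G$ has $k$ arc-disjoint
paths from $u$ to $v$ for all distinct $u,v\in V$. Then a pairing of the arcs
entering $s$ with the arcs leaving $s$ whose splitting-off leaves a
$k$-arc-connected digraph on $V$ can be computed in $\NC$.
\end{theorem}

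The unary encoding is needed unless $\mathsf P=\NC$, since the problem with
binary multiplicities is $\mathsf P$-hard (Proposition~\ref{prop:hardness}). We
do not optimize the exponents or the constants. Our results concern a uniform
arc-connectivity requirement; we do not treat vertex-connectivity or Mader's
undirected theorem on local connectivities.

We work with a \emph{crossing supermodular} function $p$ on the proper sets,
such as $p(X)=k-\delta_D(X)$. A set of arcs \emph{covers} $p$ if at least $p(X)$
of them leave each proper set $X$, and $\opt(p)$ is the minimum size of a cover.
A \emph{degree specification} of total $N$ prescribes $N$ tails and $N$ heads
for the new arcs. It is \emph{feasible} if, for each proper $X$, it has at least
$p(X)$ tails inside $X$ and at least $p(X)$ heads outside $X$. A set of arcs
joining some of these tails to some of these heads is \emph{admissible} if the
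unused tails and heads are feasible for the remaining requirement.

Our algorithms access $p$ through \emph{subpartition queries}. Such a query
maximizes a sum over families of disjoint sets. A \emph{batch} consists of
polynomially many queries asked simultaneously, and all computation between
batches is in $\NC$. Section~\ref{sec:prelim} gives the formal definitions. The
full algorithm computes a feasible specification of total at most $\opt(p)$ and
then repeatedly adds large admissible sets until no tails or heads remain.

\paragraph{\textsc{BatchSplit} Algorithm}
The central step finds an admissible set of linear size.

\begin{theorem}[Splitting off a constant fraction]
\label{thm:batch}
\StmtBatch
\end{theorem}

Admissibility amounts to two families of upper bounds on the number of new arcs
inside a vertex set, one for tails and one for heads. We start with $O(N)$
candidate arcs, obtained by joining the tails to the heads along a
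constant-degree expander. We discard every candidate that lies inside a
\emph{dense set}, which is a set where the candidates exceed the bounds by a
large constant factor in a hereditary sense. A dense set contains little more
than half of the tails and heads, and dense sets can overlap only in restricted
ways. Expansion then shows that a constant fraction of the candidates survive
(Lemma~\ref{lem:survivors}).

The survivors violate each bound by at most a constant factor, and we thin them
to remove this factor. The bounds for the sets avoiding one fixed root vertex
define a matroid, so a greedy scan can be performed in parallel. No single root
avoids all the relevant sets, but we show that three suitable roots suffice for
each of the two families (Lemma~\ref{lem:thin}).

Lau and Yung~\cite{LY13} earlier used the abundance of admissible pairs to speed
up sequential splitting-off in undirected graphs. What we need here is a large
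set of pairs that is admissible as a whole. Our dense sets are the blocks of a
Dilworth truncation (see~\cite{Fra11,Sch03}), and running a matroid greedy
algorithm through prefix ranks is due to Karp, Upfal, and
Wigderson~\cite{KUW88}.

\paragraph{\textsc{MinimalDegrees} Algorithm}
Frank's algorithm begins with a generous specification and removes tails and
heads one by one while feasibility is preserved. We obtain an equally good
specification in parallel.

\begin{theorem}[A small feasible specification]
\label{thm:degrees}
\StmtDegrees
\end{theorem}

The removable sets are again governed by one matroid for each root. We observe
that the sequential procedure coincides with an initial segment of the greedy
scan for one particular root, namely the vertex of its last successful removal.
We can therefore try all roots and all initial segments at once
(Section~\ref{sec:degrees}).

\paragraph{\textsc{Subpartition} Queries}
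It remains to answer the queries when $p$ comes from a digraph. Here $i_H(X)$
denotes the number of edges of $H$ inside $X$.

\begin{theorem}[Answering subpartition queries]
\label{thm:oracle}
\StmtOracle
\end{theorem}

This follows from the familiar description of count matroids as matroid
unions (see~\cite{Whi88,Fra11}), together with~\cite{CGGRT26}. It is our only use
of~\cite{CGGRT26}. The older algorithm of Narayanan, Saran, and
Vazirani~\cite{NSV94} can be used in its place, and gives $\RNC$ versions of
Theorems~\ref{thm:main} and~\ref{thm:splitting}.

\section{Preliminaries}
\label{sec:prelim}

We fix a vertex set $V$ with $n\geq 2$ vertices and write
$\overline X=V\setminus X$. Sets of arcs are multisets and may contain loops. An
arc is \emph{inside} $X$ if both of its ends belong to $X$. For a set of arcs
$F$, let $i_F(X)$ be the number of arcs inside $X$. For $w\colon V\to\mathbb Z$,
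let $w(X)=\sum_{v\in X}w(v)$. Let $d_F^+(v)$ and $d_F^-(v)$ be the outdegree and
indegree of $v$ in $F$. Then
\begin{equation}
\label{eq:cuts}
  \delta_F(X)=d_F^+(X)-i_F(X),\qquad \varrho_F(X)=d_F^-(X)-i_F(X).
\end{equation}
A \emph{subpartition} of $U$ is a possibly empty family of pairwise disjoint
nonempty subsets of $U$.

An integer function $p$ on the proper sets is \emph{crossing supermodular} if
\begin{equation*}
  p(X)+p(Y)\leq p(X\cap Y)+p(X\cup Y)
  \quad\text{whenever $X\cap Y\neq\varnothing$ and $X\cup Y\neq V$.}
\end{equation*}
A function $b$ is \emph{crossing submodular} if $-b$ is crossing supermodular.
The function $i_F$ is supermodular, so \eqref{eq:cuts} shows that $k-\delta_D$
and $p-\delta_F$ are crossing supermodular. We write $p^+(X)=p(X)$ and
$p^-(X)=p(\overline X)$, and call $\sigma\in\{+,-\}$ a \emph{sign}. Both $p^+$
and $p^-$ are crossing supermodular. A cover $F$ of $p$ satisfies
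$\delta_F\geq p^+$ and $\varrho_F\geq p^-$.

\begin{definition}[Specifications and slack]
\label{def:spec}
\normalfont
A \emph{degree specification} of total $N$ is a pair
$x^+,x^-\colon V\to\mathbb Z_{\geq0}$ with $x^+(V)=x^-(V)=N$. We regard it as
placing $x^+(v)$ \emph{tails} and $x^-(v)$ \emph{heads} at each vertex $v$. The
\emph{mass} and the two \emph{slacks} of a proper set $X$ are
\begin{equation*}
  \mu(X)=x^+(X)+x^-(X),\qquad b^\sigma(X)=x^\sigma(X)-p^\sigma(X).
\end{equation*}
We extend $\mu$ to all sets, so that $\mu(V)=2N$. The specification is
\emph{feasible} for $p$ if $b^+$ and $b^-$ are nonnegative. A set of arcs $F$ is
\emph{admissible} if, for both signs, $d_F^\sigma\leq x^\sigma$ and
$i_F(X)\leq b^\sigma(X)$ for every proper $X$.
\end{definition}

Both slack functions are crossing submodular. The next lemma shows that this
definition of admissibility has the meaning given in the introduction.

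\begin{lemma}[Adding an admissible set]
\label{lem:residual}
If $F$ is admissible, then $(x^+-d_F^+,\,x^--d_F^-)$ is a degree specification
of total $N-|F|$ that is feasible for $p-\delta_F$.
\end{lemma}
\begin{proof}
Since $\delta_F(\overline X)=\varrho_F(X)$, \eqref{eq:cuts} gives, for both
signs,
\begin{equation}
\label{eq:residual}
  (p-\delta_F)^\sigma(X)=p^\sigma(X)-d_F^\sigma(X)+i_F(X).
\end{equation}
The new slack of $X$ is therefore $b^\sigma(X)-i_F(X)\geq 0$.
\end{proof}

\begin{lemma}[Slack and mass]
\label{lem:slack}
For a feasible specification of total $N$, proper sets $X,Y$, and either sign
$\sigma$, the following hold.
\begin{enumerate}
\item[(a)] $\mu(X)\leq N+b^\sigma(X)$.
\item[(b)] If $X\cup Y=V$, then $\mu(X\cap Y)\leq b^\sigma(X)+b^\sigma(Y)$.
\item[(c)] If $X\setminus Y$ and $Y\setminus X$ are nonempty, then
\begin{equation*}
  b^\sigma(X)+b^{-\sigma}(Y)
  = b^\sigma(X\setminus Y)+b^{-\sigma}(Y\setminus X)+\mu(X\cap Y)+\epsilon
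  \quad\text{for some }\epsilon\geq 0.
\end{equation*}
In particular,
$\mu(X\cap Y)\leq b^\sigma(X)-b^\sigma(X\setminus Y)+b^{-\sigma}(Y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Feasibility gives
$p^\sigma(X)=p^{-\sigma}(\overline X)\leq x^{-\sigma}(\overline X)
=N-x^{-\sigma}(X)$, which is (a). If $X\cup Y=V$, then
$\mu(X\cap Y)=\mu(X)+\mu(Y)-2N$, so (b) follows from (a).

For (c), the sets $X$ and $\overline Y$ intersect and do not cover $V$. Crossing
supermodularity of $p^\sigma$ on these two sets gives
\begin{equation*}
  p^\sigma(X)+p^{-\sigma}(Y)\leq
  p^\sigma(X\setminus Y)+p^{-\sigma}(Y\setminus X).
\end{equation*}
Subtract this from the identity
$x^\sigma(X)+x^{-\sigma}(Y)
=x^\sigma(X\setminus Y)+x^{-\sigma}(Y\setminus X)+\mu(X\cap Y)$.
\end{proof}

\begin{definition}[Subpartition query]
\label{def:query}
\normalfont
A \emph{subpartition query} to $p$ consists of a sign $\sigma$, a proper set
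$U$, an integer $c\geq 1$, a set of arcs $H$, and weights
$w\colon V\to\mathbb Z$, with all numbers in unary. Its answer is
\begin{equation*}
  \max_{\cP}\sum_{X\in\cP}\bigl(c\,p^\sigma(X)+i_H(X)-w(X)\bigr),
\end{equation*}
where $\cP$ ranges over the subpartitions of $U$.
\end{definition}

By \eqref{eq:residual}, a query to $p-\delta_F$ is also a query to $p$: add $c$
copies of $F$ to $H$, and add $c\,d_F^\sigma$ to $w$.

We use the following known results.

\begin{proposition}[Matroid union; {see~\cite[Chapter 42]{Sch03}}]
\label{prop:union}
Let $M_1,\ldots,M_t$ be matroids on a set $H$, with rank functions
$r_1,\ldots,r_t$. The largest union of an independent set of each $M_j$ has size
$\min_{B\subseteq H}\bigl(|H\setminus B|+\sum_j r_j(B)\bigr)$.
\end{proposition}

\begin{proposition}[Linear matroid intersection~\cite{CGGRT26}]
\label{prop:intersection}
Given two matroids on the same ground set, represented over $\mathbb Q$ by
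matrices with entries in $\{0,1,-1\}$, the maximum size of a common independent
set can be computed in $\NC$.
\end{proposition}

\begin{proposition}[Maximal matching~\cite{Lub86}]
\label{prop:matching}
An inclusion-maximal matching in a multigraph can be computed in $\NC$.
\end{proposition}

\begin{proposition}[Expanders of every size]
\label{prop:expander}
There is a constant $\Delta$ such that, given $N\geq 1$ in unary, one can
construct in $\NC$ a $\Delta$-regular bipartite multigraph with $N$ vertices on
each side and the following property. For all sets $S$ and $T$ on opposite
sides, the number of edges between $S$ and $T$ is at most
\begin{equation*}
  \frac{\Delta|S||T|}{N}+\frac{\Delta}{100}\sqrt{|S||T|}.
\end{equation*}
\end{proposition}
\begin{proof}
This is standard; see~\cite{HLW06} for the facts used. Take the $8$-regular
Margulis--Gabber--Galil graph~\cite{GG81} on $\lceil\sqrt N\rceil^2\leq 4N$
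vertices. Merge its vertices into $N$ nonempty groups of size at most four. The
edge expansion remains bounded below by a positive constant. Add loops until
every row of the adjacency matrix has sum $64$. The diagonal entries are then at
least $32$, so all eigenvalues are nonnegative, and Cheeger's inequality gives a
constant spectral gap. In a suitable constant power, every nontrivial eigenvalue
is at most $1/100$ of the degree. Take the bipartite double cover of this power
and apply the expander mixing lemma.
\end{proof}

\section{Dense sets}
\label{sec:dense}

In this section, $b$ is any nonnegative, integer-valued, crossing submodular
function on the proper sets. In our applications it has the form
$b(X)=y(X)-p^\sigma(X)$ for some $y\colon V\to\mathbb Z$.

A set of arcs $E$ is \emph{$c$-sparse} if $i_E(X)\leq c\,b(X)$ for every proper
$X$. It is \emph{sparse} if it is $1$-sparse. It is \emph{sparse away from} a
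vertex $r$ if $i_E(X)\leq b(X)$ for every nonempty $X\subseteq V-r$. All three
properties pass to subsets of $E$.

\subsection{Removing the arcs inside dense sets}

Fix an integer $c\geq 1$, and define the crossing supermodular function
\begin{equation*}
  g_E(X)=i_E(X)-c\,b(X).
\end{equation*}
The \emph{value} of a subpartition is the sum of $g_E$ over its members. For a
proper set $U$, let $\nu_E(U)$ be the maximum value of a subpartition of $U$.
When $b=y-p^\sigma$, this number is the answer to one subpartition query.

\begin{definition}[Dense set]
\label{def:dense}
\normalfont
A proper set $X$ is \emph{dense} for $E$ if $g_E(X)=\nu_E(X)$. That is, no
subpartition of $X$ has value greater than $g_E(X)$.
\end{definition}

We record three immediate consequences. First, comparison with the empty
subpartition shows that a dense set satisfies $c\,b(X)\leq i_E(X)$. Second,
every member of an optimal subpartition is dense, since otherwise we could
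replace it by a better subpartition of itself. Third, a set that is dense for
$E$ is dense for every superset of $E$. Indeed, a new arc inside $X$ raises
$g_E(X)$ by one and raises the value of any subpartition of $X$ by at most one.

\begin{lemma}[Merging along a dense set]
\label{lem:merge}
Let $U$ be proper, let $X\subseteq U$ be dense, and let $\cP$ be a subpartition
of $U$. Replacing the members of $\cP$ that meet $X$ by their union with $X$
does not decrease the value. Consequently, if two dense sets intersect and their
union is not $V$, then their union is dense.
\end{lemma}
\begin{proof}
Let $P_1,\ldots,P_q$ be the members that meet $X$, and put
$X_j=X\cup P_1\cup\cdots\cup P_j$. We have $X_{j-1}\cap P_j=X\cap P_j$, which is
nonempty, and $X_j\subseteq U$. Hence
$g_E(X_j)\geq g_E(X_{j-1})+g_E(P_j)-g_E(X\cap P_j)$. Summing gives
\begin{equation*}
  g_E(X_q)\geq\sum_{j=1}^q g_E(P_j)
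  +\Bigl(g_E(X)-\sum_{j=1}^q g_E(X\cap P_j)\Bigr).
\end{equation*}
The term in parentheses is nonnegative because $X$ is dense. This proves the
first claim, including when $q=0$.

For the second, let $X$ and $Y$ be the two sets. Take an optimal subpartition of
$X\cup Y$ and merge first along $X$ and then along $Y$. Since $X$ meets $Y$, the
result is the single set $X\cup Y$.
\end{proof}

\begin{lemma}[Recognizing an arc inside a dense set]
\label{lem:recognize}
An arc $e$ is inside a subset of $V-r$ that is dense for $E$ if and only if
$\nu_{E+e}(V-r)>\nu_E(V-r)$. Here $E+e$ is $E$ with one additional copy of $e$.
\end{lemma}
\begin{proof}
Suppose $e$ is inside a dense set $X\subseteq V-r$. By Lemma~\ref{lem:merge},
some optimal subpartition of $V-r$ has a member containing $X$. Adding $e$
raises its value by one.

Conversely, suppose $\nu$ increases, and take an optimal subpartition for $E+e$.
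Adding $e$ raises any value by at most one. Thus this subpartition is also
optimal for $E$, and $e$ is inside one of its members. That member is dense for
$E$.
\end{proof}

\begin{lemma}[Sparsity of the remaining arcs]
\label{lem:filter}
Let $E'$ consist of the arcs of $E$ that are inside no dense set for $E$. Then
$E'$ is $c$-sparse.
\end{lemma}
\begin{proof}
Let $X$ be proper, and let $\cP$ be an optimal subpartition of $X$. Its members
are dense, so no arc of $E'$ is inside any of them. Its value is at least
$g_E(X)$. Therefore
\begin{equation*}
  i_{E'}(X)\leq i_E(X)-\sum_{P\in\cP}i_E(P)
  \leq c\,b(X)-\sum_{P\in\cP}c\,b(P)\leq c\,b(X).\qedhere
\end{equation*}
\end{proof}

\subsection{A parallel greedy scan}

In this subsection, $g$, $\nu$, and density are taken with $c=1$. A set $E$ is
then sparse if and only if $\nu_E(V-r)=0$ for every $r$. We can thus test
sparsity with one batch of queries. Algorithm~\ref{alg:scan} also uses one
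batch.

\begin{algorithm}[H]
\caption{$\Scan(E,b,r)$}
\label{alg:scan}
\KwIn{A list of arcs $E=(e_1,\ldots,e_t)$, the function $b$, and a root $r$}
\KwOut{A subset of $E$ that is sparse away from $r$}
In parallel for $j=0,\ldots,t$, compute $\nu_j\gets\nu_{E_j}(V-r)$, where
$E_j=\{e_1,\ldots,e_j\}$\;
\Return $\{e_j:\nu_j=\nu_{j-1}\}$\;
\end{algorithm}

\begin{lemma}[Correctness of $\Scan$]
\label{lem:scan}
Let $S$ be the output of Algorithm~\ref{alg:scan}, and let $S_j=S\cap E_j$. Then
$e_j\in S$ if and only if $S_{j-1}+e_j$ is sparse away from $r$. In particular,
$S$ is sparse away from $r$. Moreover, if $E$ is $C$-sparse for some $C\geq 1$,
then $|S|\geq|E|/C$.
\end{lemma}
\begin{proof}
We have $\nu_0=0$ because $b\geq 0$, and $\nu_j-\nu_{j-1}\in\{0,1\}$. Hence
$\nu_j=j-|S_j|$. We prove the first claim by induction on $j$, so we may assume
that $S_{j-1}$ is sparse away from $r$.

Suppose $S'=S_{j-1}+e_j$ is sparse away from $r$. Every subpartition $\cP$ of
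$V-r$ then satisfies
\begin{equation*}
  \sum_{P\in\cP}\bigl(i_{E_j}(P)-b(P)\bigr)
  \leq\sum_{P\in\cP}\bigl(i_{E_j}(P)-i_{S'}(P)\bigr)
  \leq j-|S'|=\nu_{j-1}.
\end{equation*}
Thus $\nu_j=\nu_{j-1}$ and $e_j\in S$.

Otherwise, $e_j$ is inside a set $X\subseteq V-r$ with $i_{S_{j-1}}(X)=b(X)$.
The function $g_{S_{j-1}}$ is zero on $X$ and nonpositive on its subsets. So $X$
is dense for $S_{j-1}$, and hence for $E_{j-1}$. Lemma~\ref{lem:recognize} gives
$\nu_j>\nu_{j-1}$, and $e_j\notin S$.

Finally, if $E$ is $C$-sparse, then $i_E(P)-b(P)\leq(1-1/C)\,i_E(P)$ for every
proper $P$. Summing over a subpartition gives $\nu_t\leq(1-1/C)t$. Therefore
$|S|=t-\nu_t\geq t/C$.
\end{proof}

\section{Splitting off a constant fraction}
\label{sec:batch}

This section is devoted to Theorem~\ref{thm:batch}, which we recall.

\begin{restated}{thm:batch}
\StmtBatch
\end{restated}

Fix a feasible specification of total $N\geq 1$. Let $\Delta$ be the constant of
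Proposition~\ref{prop:expander}, and set $c=100\Delta$. Identify the two sides
of the expander with the $N$ tails and the $N$ heads. Each edge of the expander
then gives a \emph{candidate} arc, from the vertex of its tail to the vertex of
its head. Let $E$ be the set of these $\Delta N$ candidates. We call a set
\emph{$\sigma$-dense} if it is dense for $E$ with respect to $b^\sigma$ and the
constant $c$.

\begin{algorithm}[H]
\caption{$\BatchSplit(p,x^+,x^-)$}
\label{alg:batch}
\KwIn{A function $p$ and a feasible specification of total $N\geq 1$}
\KwOut{An admissible set of at least $N/(12c^6)$ arcs}
Build the candidates $E$ from the expander of Proposition~\ref{prop:expander}\;
$E'\gets$ the candidates that are inside no $\sigma$-dense set, for either sign
$\sigma$\nllabel{line:filter}\;
$F_0\gets\lceil N/12\rceil$ candidates of $E'$ that form a matching in the
expander\nllabel{line:matching}\;
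$F_1\gets\Thin(F_0,b^+)$ from Algorithm~\ref{alg:thin}\;
$F_2\gets\Thin(F_1,b^-)$\;
\Return $F_2$\;
\end{algorithm}

\subsection{Many candidates survive}

Since $x^+(X)\,x^-(X)\leq\mu(X)^2/4$, Proposition~\ref{prop:expander} gives
\begin{equation}
\label{eq:mixing}
  i_E(X)\leq\Delta\,\mu(X)\Bigl(\frac{\mu(X)}{4N}+\frac1{200}\Bigr)
\end{equation}
for every set $X$. We first describe the inclusion-maximal dense sets of one
sign.

\begin{lemma}[Maximal dense sets]
\label{lem:maximal}
Fix a sign $\sigma$.
\begin{enumerate}
\item[(a)] The values $b^\sigma(X)$ of pairwise disjoint $\sigma$-dense sets sum
to at most $N/100$. In particular, every $\sigma$-dense set has
$b^\sigma(X)\leq N/100$ and $\mu(X)\leq 1.01N$.
\item[(b)] Either the maximal $\sigma$-dense sets are pairwise disjoint, or
there are exactly two of them and their union is $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
A $\sigma$-dense set has $b^\sigma(X)\leq i_E(X)/c$, and $|E|/c=N/100$. Together
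with Lemma~\ref{lem:slack}(a), this proves (a).

By Lemma~\ref{lem:merge}, two distinct maximal sets that intersect have union
$V$. Suppose $X$ and $Y$ are such sets and $W$ is a third maximal set. Then $W$
meets one of them, say $X$, so $W\cup X=V$. Thus $W$ contains $\overline X$,
which is a nonempty subset of $Y$, and so $W\cup Y=V$ as well. The complements
of $X$, $Y$, and $W$ are now pairwise disjoint. By (a), each has mass at least
$0.99N$. This contradicts $\mu(V)=2N$.
\end{proof}

If the dense sets are all small, expansion bounds the number of candidates
inside them. If one is large, we instead count the candidates that cross it. The
next lemma shows that other dense sets can capture only a few of these.

\begin{lemma}[Overlaps with a maximal set]
\label{lem:overlap}
Let $Z$ be inclusion-maximal among the dense sets of both signs. Let $S$ be the
union of the sets $X\cap Z$ over all dense sets $X\not\subseteq Z$ of either
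sign. Then $\mu(S)\leq 0.06N$.
\end{lemma}
\begin{proof}
Suppose $Z$ is $\sigma$-dense. It suffices to consider sets $X$ that are maximal
for their own sign, meet $Z$, and are not contained in $Z$. Call these sets
\emph{relevant}. By the maximality of $Z$, a relevant set $X$ also satisfies
$Z\setminus X\neq\varnothing$.

Consider first the sign $\sigma$. Since $Z$ is itself a maximal $\sigma$-dense
set, Lemma~\ref{lem:maximal}(b) allows at most one relevant set $X$, and then
$X\cup Z=V$. Lemmas~\ref{lem:slack}(b) and~\ref{lem:maximal}(a) give
$\mu(X\cap Z)\leq 0.02N$.

Now let $X_1,\ldots,X_q$ be the relevant sets of sign $-\sigma$.
Lemma~\ref{lem:slack}(c) gives
\begin{equation}
\label{eq:one-overlap}
  \mu(X_j\cap Z)\leq b^\sigma(Z)+b^{-\sigma}(X_j)\leq 0.02N
\end{equation}
for each $j$. If $q\leq 2$, these sets contribute mass at most $0.04N$ to $S$.
If $q\geq 3$, they are pairwise disjoint by Lemma~\ref{lem:maximal}(b). Put
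$Z_0=Z$ and $Z_j=Z_{j-1}\setminus X_j$. For $j<q$, the set $Z_j$ contains the
nonempty set $Z\cap X_q$. Also $X_j\setminus Z_{j-1}$ is nonempty, and
$X_j\cap Z_{j-1}=X_j\cap Z$. Applying Lemma~\ref{lem:slack}(c) to $Z_{j-1}$ and
$X_j$ gives
\begin{equation*}
  \mu(X_j\cap Z)\leq b^\sigma(Z_{j-1})-b^\sigma(Z_j)+b^{-\sigma}(X_j).
\end{equation*}
The sum over $j<q$ telescopes. By Lemma~\ref{lem:maximal}(a), it is at most
$b^\sigma(Z)+\sum_j b^{-\sigma}(X_j)\leq 0.02N$. Using \eqref{eq:one-overlap}
for $j=q$, the sets of sign $-\sigma$ again contribute at most $0.04N$. Adding
the two signs completes the proof.
\end{proof}

\begin{lemma}[Number of survivors]
\label{lem:survivors}
The set $E'$ in line~\ref{line:filter} of Algorithm~\ref{alg:batch} has at least
$\Delta N/6$ arcs.
\end{lemma}
\begin{proof}
We distinguish two cases.
\begin{itemize}
\item \emph{Case 1: every dense set has mass at most $0.8N$.}
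No two dense sets cover $V$, so the maximal sets of each sign are pairwise
disjoint. By \eqref{eq:mixing}, each such set $X$ has
$i_E(X)\leq 0.205\,\Delta\,\mu(X)$. Their masses sum to at most $2N$, so each
sign removes at most $0.41\Delta N$ candidates. At least $0.18\Delta N$ remain.

\item \emph{Case 2: some dense set has mass greater than $0.8N$.}
Choose $Z$ containing this set and maximal among the dense sets of both signs.
Write $\mu(Z)=zN$, so that $0.8<z\leq 1.01$. Every tail and every head belongs
to $\Delta$ candidates. By \eqref{eq:mixing}, the number of candidates with
exactly one end in $Z$ is
\begin{equation*}
  \Delta\mu(Z)-2i_E(Z)\geq\Bigl(0.99z-\frac{z^2}{2}\Bigr)\Delta N
  \geq 0.47\Delta N.
\end{equation*}
The last inequality holds at $z=0.8$ and $z=1.01$, and hence between them by
concavity. Suppose one of these candidates is inside a dense set $X$. Then
$X\not\subseteq Z$, so the end of the candidate that lies in $Z$ belongs to the
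set $S$ of Lemma~\ref{lem:overlap}. At most $\Delta\mu(S)\leq 0.06\Delta N$
candidates have an end in $S$. At least $0.41\Delta N$ remain.\qedhere
\end{itemize}
\end{proof}

\subsection{Thinning with three roots}

By Lemma~\ref{lem:filter}, the survivors are $c$-sparse for both slack
functions. A call to $\Scan$ loses a factor of at most $c$ and enforces the
exact bound on all sets that avoid its root. It remains to handle the sets that
contain the root. We show that, when the set of arcs is small, two more roots
are enough.

\begin{algorithm}[H]
\caption{$\Thin(B,b)$}
\label{alg:thin}
\KwIn{$b\in\{b^+,b^-\}$ and a $c$-sparse set $B$ with $|B|<N/3+1$}
\KwOut{A sparse subset of $B$ with at least $|B|/c^3$ arcs}
Choose any $r_1\in V$, and set $B_1\gets\Scan(B,b,r_1)$\;
\ForEach{$(r_2,r_3)\in V\times V$, in parallel,}{
  $B(r_2,r_3)\gets\Scan(\Scan(B_1,b,r_2),b,r_3)$\;
  Test whether $B(r_2,r_3)$ is sparse\;
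}
\Return the first set $B(r_2,r_3)$ that is sparse\;
\end{algorithm}

\begin{lemma}[Correctness of $\Thin$]
\label{lem:thin}
Algorithm~\ref{alg:thin} returns a sparse subset of $B$ with at least $|B|/c^3$
arcs, using $O(1)$ batches.
\end{lemma}
\begin{proof}
Every subset of $B$ is $c$-sparse. Three applications of Lemma~\ref{lem:scan}
therefore give $|B(r_2,r_3)|\geq|B|/c^3$ for every pair of roots. We must show
that one of these sets is sparse. In this proof, $g$ and density are taken with
multiplier $1$ in place of $c$.

Call a set $Z$ \emph{bad} if it is dense for $B_1$ and $g_{B_1}(Z)\geq 1$. Since
$B_1$ is sparse away from $r_1$, every bad set contains $r_1$. Suppose two bad
sets do not cover $V$. Their union is dense by Lemma~\ref{lem:merge}. It is also
bad, because the value of a dense set is at least that of each of its subsets.
Thus any two distinct maximal bad sets cover $V$, and their complements are
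disjoint.

A bad set $Z$ has $b(Z)\leq|B_1|-1<N/3$. By Lemma~\ref{lem:slack}(a),
\begin{equation*}
  \mu(\overline Z)=2N-\mu(Z)\geq N-b(Z)>\frac{2N}{3}.
\end{equation*}
Hence there are at most two maximal bad sets. Both are proper, so we can choose
$r_2$ and $r_3$ such that every bad set avoids at least one of these two
vertices.

For this choice, suppose $B'=B(r_2,r_3)$ is not sparse. Let $X$ be a minimal
proper set with $g_{B'}(X)\geq 1$. All its smaller nonempty subsets have
nonpositive value, so $X$ is dense for $B'$. Since $B'\subseteq B_1$, the set
$X$ is bad, and thus avoids $r_2$ or $r_3$. But $B'$ is sparse away from both of
these vertices, a contradiction.

The algorithm uses three successive batches for the scans and one for the
tests.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:batch}}

\begin{proof}[Proof of Theorem~\ref{thm:batch}]
Consider Algorithm~\ref{alg:batch}. Every proper set avoids some vertex. By
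Lemma~\ref{lem:recognize}, we can thus perform line~\ref{line:filter} in one
batch, comparing $\nu_{E+e}(V-r)$ with $\nu_E(V-r)$ for every sign, root $r$,
and candidate $e$. The resulting set $E'$ is $c$-sparse for $b^+$ and $b^-$ by
Lemma~\ref{lem:filter}, and $|E'|\geq\Delta N/6$ by Lemma~\ref{lem:survivors}.

The expander has degree $\Delta$, so a maximal matching among the edges of $E'$
has at least $|E'|/(2\Delta)\geq N/12$ edges. Proposition~\ref{prop:matching}
therefore implements line~\ref{line:matching}. The arcs of $F_0$ use distinct
tails and distinct heads, so $d_{F_0}^\sigma\leq x^\sigma$ for both signs. Also
$|F_0|<N/3+1$.

By Lemma~\ref{lem:thin}, the set $F_1$ is sparse for $b^+$. It is still
$c$-sparse for $b^-$, so the lemma applies again. The set $F_2\subseteq F_1$ is
then sparse for both functions, and hence admissible. It has at least
$N/(12c^6)$ arcs, which proves the theorem with $\alpha=1/(12c^6)$.
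\end{proof}

\section{Computing a small specification}
\label{sec:degrees}

We next prove Theorem~\ref{thm:degrees}.

\begin{restated}{thm:degrees}
\StmtDegrees
\end{restated}

We treat the two signs separately. Fix $\sigma$, and let
$b(X)=K|X|-p^\sigma(X)$. This function is nonnegative and crossing submodular.
Let $L=(e_1,\ldots,e_{nK})$ be a list with $K$ loops at each vertex. For
$S\subseteq L$, define $y_S(v)$ to be the number of loops at $v$ that are not in
$S$. Then
\begin{equation}
\label{eq:loops}
  y_S(X)-p^\sigma(X)=b(X)-i_S(X).
\end{equation}
Thus $S$ is sparse exactly when $y_S(X)\geq p^\sigma(X)$ for all proper $X$. We
want a large sparse set $S$.

\begin{algorithm}[H]
\caption{$\MinimalDegrees(p,K)$}
\label{alg:degrees}
\KwIn{A crossing supermodular function $p$ and an integer $K\geq 1$ with
$p\leq K$}
\KwOut{A feasible specification of total at most $\min\{\opt(p),nK\}$}
\ForEach{sign $\sigma$, with $b$ and $L$ as above,}{
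  In parallel for $r\in V$ and $j=0,\ldots,nK$, set
  $S(r,j)\gets\Scan(L,b,r)\cap\{e_1,\ldots,e_j\}$\;
  $S\gets$ a largest sparse set among the sets $S(r,j)$\;
  $x^\sigma\gets y_S$\;
}
Increase the function with the smaller total at one vertex, so that
$x^+(V)=x^-(V)$\;
\Return $(x^+,x^-)$\;
\end{algorithm}

For the analysis, consider the sequential procedure that reads $L$ in order and
accepts a loop whenever the accepted set remains sparse. Let $T$ be its output.
The set $T$ is an inclusion-maximal sparse subset of $L$.

\begin{lemma}[The root of the last accepted loop]
\label{lem:last}
We have $T=S(r,j)$ for some $r$ and $j$.
\end{lemma}
\begin{proof}
If $T$ is empty, take $j=0$. Otherwise, let $e_j$ be the last loop accepted, and
let $r$ be its vertex. We show by induction that $\Scan(L,b,r)$ makes the same
decision as the sequential procedure on each $e_h$ with $h\leq j$. Let $T'$ be
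the set that both have accepted before $e_h$.

If $T'+e_h$ is sparse, then it is sparse away from $r$, and both accept $e_h$ by
Lemma~\ref{lem:scan}. Otherwise, $h<j$ and $e_h$ is inside a proper set $X$ with
$i_{T'}(X)=b(X)$. No later loop inside $X$ can be accepted by the sequential
procedure. Since $e_j$ is accepted, $r\notin X$. Hence $T'+e_h$ is not sparse
away from $r$, and both reject $e_h$.
\end{proof}

The following argument is Frank's~\cite{Fra92}. We include it to keep the proof
self-contained.

\begin{lemma}[Size of a minimal specification]
\label{lem:frank}
We have $y_T(V)\leq\opt(p)$.
\end{lemma}
\begin{proof}
Call a proper set $X$ \emph{tight} if $y_T(X)=p^\sigma(X)$. By
\eqref{eq:loops} and the maximality of $T$, every vertex with $y_T(v)>0$ belongs
to a tight set. The function $y_T-p^\sigma$ is nonnegative and crossing
submodular. So the union of two intersecting tight sets is either tight or equal
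to $V$.

Let $F$ be a cover of $p$. Each arc of $F$ leaves at most one member of a
disjoint family, and enters at most one. Hence the values of $p^+$ on pairwise
disjoint proper sets sum to at most $|F|$, and so do the values of $p^-$.

If the maximal tight sets are pairwise disjoint, then $y_T(V)$ is the sum of
their $p^\sigma$ values, which is at most $|F|$. Otherwise, two tight sets $X$
and $Y$ cover $V$. Their complements are disjoint, and
\begin{equation*}
  y_T(V)\leq p^\sigma(X)+p^\sigma(Y)
  =p^{-\sigma}(\overline X)+p^{-\sigma}(\overline Y)\leq|F|.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degrees}]
For each sign, Lemma~\ref{lem:last} shows that Algorithm~\ref{alg:degrees}
selects a sparse set $S$ with $|S|\geq|T|$. Therefore
$y_S(V)\leq y_T(V)\leq\opt(p)$ by Lemma~\ref{lem:frank}. Also $y_S(V)\leq nK$.
Equalizing the totals preserves feasibility and does not change the larger
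total. For each sign, the scans use one batch and the sparsity tests use
another.
\end{proof}

\section{Answering subpartition queries}
\label{sec:oracle}

We now reduce the queries that arise from digraphs to matroid intersection.

\begin{restated}{thm:oracle}
\StmtOracle
\end{restated}

\begin{proof}[Proof of Theorem~\ref{thm:oracle}]
Adding a loop at $v$ and increasing $w(v)$ by one leaves $i_H(X)-w(X)$ unchanged
for every $X$. We may therefore assume that $w(v)\geq\kappa$ for all $v$. We
identify $H$ with its edge set.

Define the following matroids on $H$. Take $\kappa$ copies of the graphic
matroid of $H$, with rank function $\rk$. For each vertex $v$, take
$w(v)-\kappa$ copies of the matroid in which a set has rank one if it contains
an edge incident with $v$, and rank zero otherwise. For $B\subseteq H$, let
$V(B)$ be the set of ends of its edges. The sum of the ranks of $B$ in all these
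matroids is
\begin{equation*}
  f(B)=\kappa\rk(B)+\sum_{v\in V(B)}\bigl(w(v)-\kappa\bigr).
\end{equation*}
Let $R$ be the largest size of a union of independent sets, one from each
matroid. Proposition~\ref{prop:union} gives
\begin{equation*}
  |H|-R=\max_{B\subseteq H}\bigl(|B|-f(B)\bigr).
\end{equation*}

We claim that this is the desired maximum. Given $B$, let $\cP$ consist of the
vertex sets of the components of $(V(B),B)$. Then
$\rk(B)=\sum_{X\in\cP}(|X|-1)$, so $f(B)=\sum_{X\in\cP}(w(X)-\kappa)$, and
$|B|\leq\sum_{X\in\cP}i_H(X)$. Conversely, given a subpartition $\cP$, let $B$
consist of the edges inside its members. Then $|B|=\sum_{X\in\cP}i_H(X)$. Also
$\rk(B)\leq\sum_{X\in\cP}(|X|-1)$, and $V(B)$ lies in the union of $\cP$. Since
$\kappa\geq 0$ and $w\geq\kappa$, we get
$f(B)\leq\sum_{X\in\cP}(w(X)-\kappa)$. These two comparisons prove the claim.

Finally, $R$ is the maximum size of a common independent set of two matroids.
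The first is the direct sum of the matroids above, each on its own copy of $H$.
The second is the partition matroid that allows at most one copy of each edge.
Both have polynomial size and are represented by matrices with entries in
$\{0,1,-1\}$, which can be written down in $\NC$.
Proposition~\ref{prop:intersection} computes $R$.
\end{proof}

\begin{corollary}[Queries for a digraph]
\label{cor:digraph-oracle}
For $p=k-\delta_D$, subpartition queries can be answered in $\NC$.
\end{corollary}
\begin{proof}
By \eqref{eq:cuts}, $p^\sigma(X)=k+i_A(X)-d_A^\sigma(X)$ for both signs. Given a
query $(\sigma,U,c,H,w)$, add $c$ copies of $A$ to $H$. Keep only the arcs
inside $U$ and forget their directions. Apply Theorem~\ref{thm:oracle} to this
multigraph, with $\kappa=ck$ and weights $w+c\,d_A^\sigma$.
\end{proof}

\section{The full algorithm}
\label{sec:full}

We first iterate $\BatchSplit$ to realize a whole specification. We then
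combine this with $\MinimalDegrees$ to prove the main theorems.

\subsection{Realizing a specification}

\begin{algorithm}[H]
\caption{\textsc{CompleteSplit}$(p,x^+,x^-)$}
\label{alg:complete}
\KwIn{A crossing supermodular function $p$ and a feasible specification}
\KwOut{A cover $F$ of $p$ with $d_F^+=x^+$ and $d_F^-=x^-$}
$F\gets\varnothing$\;
\While{$|F|<x^+(V)$}{
  $F'\gets\BatchSplit(p-\delta_F,\ x^+-d_F^+,\ x^--d_F^-)$\;
  Add the arcs of $F'$ to $F$\;
}
\Return $F$\;
\end{algorithm}

\begin{lemma}[Covering with prescribed degrees]
\label{lem:complete}
Given a feasible specification of total $N$, Algorithm~\ref{alg:complete} finds
a cover of $p$ with exactly the specified outdegrees and indegrees. It uses
$O(\log(N+2))$ batches of subpartition queries to $p$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:residual}, the remaining specification is feasible for
$p-\delta_F$ at the start of every iteration. By Theorem~\ref{thm:batch}, each
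iteration multiplies its total by at most $1-\alpha$. The total therefore
reaches zero after $O(\log(N+2))$ iterations. At that point $F$ has the
specified degrees, and feasibility says that $p-\delta_F\leq 0$. Each iteration
uses $O(1)$ batches of queries to $p-\delta_F$. These are queries to $p$, as
noted after Definition~\ref{def:query}.
\end{proof}

\begin{corollary}[Minimum covers]
\label{cor:general}
Let $p$ be crossing supermodular with $p\leq K$, where $K\geq 1$ is given in
unary. A cover of $p$ with $\opt(p)$ arcs can be found with $O(\log(nK))$
batches of subpartition queries.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:degrees} gives a feasible specification of total
$N\leq\min\{\opt(p),nK\}$. Lemma~\ref{lem:complete} turns it into a cover with
$N$ arcs, which must be optimal.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:main} and~\ref{thm:splitting}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
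Let $p=k-\delta_D$ and $K=k$. A set of new arcs makes $D$ $k$-arc-connected
exactly when it covers $p$, so $\opt(p)=\gamma(D,k)$. Apply
Corollary~\ref{cor:general}. There are $O(\log(nk))$ batches, each consisting of
polynomially many queries of polynomial size. By
Corollary~\ref{cor:digraph-oracle}, each batch can be answered in
polylogarithmic time with polynomially many processors. All other steps are in
$\NC$, and none uses randomness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:splitting}]
Let $D=G-s$ and $p=k-\delta_D$. Let $x^+(v)$ be the number of arcs from $v$ to
$s$, and let $x^-(v)$ be the number of arcs from $s$ to $v$. The two totals are
equal. For every proper subset $X$ of $V$, the connectivity assumption gives
\begin{equation*}
  x^+(X)+\delta_D(X)=\delta_G(X)\geq k,\qquad
  x^-(X)+\varrho_D(X)=\varrho_G(X)\geq k.
\end{equation*}
Thus the specification is feasible. By Lemma~\ref{lem:complete} and
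Corollary~\ref{cor:digraph-oracle}, we can find in $\NC$ a cover $F$ of $p$ with
these degrees. Assign to each arc $uv\in F$ its own pair of arcs $us$ and $sv$
of $G$. Splitting off these pairs gives $D+F$, which is $k$-arc-connected.
\end{proof}

The same argument handles different requirements toward and away from a root.

\begin{corollary}[Rooted requirements]
\label{cor:rooted}
Given $D$, a vertex $z$, and nonnegative integers $k$ and $\ell$ in unary, one
can compute in $\NC$ a minimum set of new arcs after whose addition every other
vertex has $k$ arc-disjoint paths from $z$ and $\ell$ arc-disjoint paths to $z$.
\end{corollary}
\begin{proof}
Let $\chi$ be the indicator function of $z$. By Menger's theorem, we must cover
the crossing supermodular function $p(X)=\ell+(k-\ell)\chi(X)-\delta_D(X)$. We
have $p^-(X)=k-(k-\ell)\chi(X)-\varrho_D(X)$. Thus, for either sign,
$p^\sigma(X)$ is a nonnegative constant plus $i_A(X)$ minus a sum of vertex
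weights. Theorem~\ref{thm:oracle} answers the queries as in
Corollary~\ref{cor:digraph-oracle}. Apply Corollary~\ref{cor:general} with
$K=\max\{k,\ell,1\}$.
\end{proof}

We finish with the standard reduction mentioned in the introduction.

\begin{proposition}[Relation to maximum flow]
\label{prop:hardness}
Deciding whether a bipartite graph has a perfect matching reduces in $\NC$ to
deciding whether $\gamma(D,k)=0$. If $k$ and the arc multiplicities are given in
binary, the latter problem is $\mathsf P$-hard.
\end{proposition}
\begin{proof}
Take a flow network with source $s$ and sink $t$, and regard capacities as
multiplicities. Add $k$ arcs from $t$ to every other vertex and $k$ arcs from
every other vertex to $s$. At least $k$ new arcs leave each proper set that
contains $t$ or avoids $s$. No new arc leaves a set that contains $s$ and avoids
$t$. The resulting digraph is therefore $k$-arc-connected if and only if the
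network has a flow of value at least $k$. With unit capacities, this question
includes bipartite perfect matching. With binary capacities, it is
$\mathsf P$-complete~\cite{LW90}.
\end{proof}

\section*{AI methodology}
The results and text of this paper were produced by an AI model. The proofs have
not been checked by a human reader or by a proof assistant.

\end{document}
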